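\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{starthm}{Theorem 1.1.*}

\DeclareMathOperator{\ART}{ART}
\DeclareMathOperator{\DART}{DART}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tX}{\mathbf{X}}

\begin{document}

\title{On the Abelian Repetition Threshold of Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for all large $k$ there is an infinite word over $k$ letters without abelian powers of exponent greater than $\frac{k-3}{k-4}$, the value conjectured for the abelian repetition threshold by Petrova and Shur. Together with the known lower bound $\frac{k-2}{k-3}$, this determines the smallest alphabet on which a given exponent close to $1$ is avoidable, up to a single letter.
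\end{abstract}

\section{Introduction}

The subject of this paper is the abelian version of Dejean's problem. Two finite words are \emph{abelian equivalent} if one is an anagram of the other. An \emph{abelian power} is a word $uvu'$ in which $u$ and $u'$ are nonempty and abelian equivalent. Its \emph{exponent} is $|uvu'|/|uv|\in(1,2]$. Our main result is the following.

\begin{theorem}\label{main}
For every sufficiently large $k$ there is an infinite word over $k$ letters which contains no abelian power of exponent greater than $\frac{k-3}{k-4}$.
\end{theorem}

To put this theorem into context we need two thresholds. Ker\"anen \cite{Keranen} showed that the exponent $2$ can be avoided over four letters, so larger exponents play no role for us.

\begin{de}
For $k\geq4$ the \emph{abelian repetition threshold} $\ART(k)$ is the infimum of all $\alpha\in(1,2]$ such that some infinite word over $k$ letters contains no abelian power of exponent at least $\alpha$. The \emph{dual threshold} $\DART(\alpha)$ is the least $k$ for which such a word exists.
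\end{de}

\begin{ex}
The word $012\,34\,120$ is an abelian power of exponent $8/5$. It is not an ordinary power of this exponent, since $012\neq120$.
\end{ex}

For ordinary powers, where $u=u'$, the threshold is $\frac{k}{k-1}$ for $k\geq5$. This was conjectured by Dejean \cite{Dejean} in 1972 and proved for large alphabets by Carpi \cite{Carpi07}. The last cases were solved in \cite{CR,Rao}.

The abelian problem goes back to Cassaigne and Currie \cite{CC}. They proved in 1999 that every exponent $1+\varepsilon$ can be avoided, over an alphabet of size $2^{\mathrm{poly}(1/\varepsilon)}$ (cf.\ \cite{PS}). We know of no better upper bound for large alphabets. Currie \cite{Currie} asked for the values of $\ART$ and $\DART$, see also \cite[Question 1.6.03.5]{Neraud} and the survey \cite{FP}. Samsonov and Shur \cite{SS}, who call our powers \emph{strong} abelian powers, proved that
\[\ART(k)\geq\frac{k-2}{k-3}\qquad\text{for }k\geq5\]
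and conjectured equality. Petrova and Shur \cite{PS} refuted this by computer for $6\leq k\leq10$ and proposed a new value.

\begin{conj}[Petrova and Shur]\label{conj}
For $k\geq7$ we have $\ART(k)=\frac{k-3}{k-4}$.
\end{conj}

Theorem~\ref{main} proves the avoidability half of this conjecture for all large $k$. It also settles the asymptotic behavior of both thresholds.

\begin{cor}\label{asymp}
For all large $k$, and for all $\alpha>1$ close enough to $1$, we have
\[\frac{k-2}{k-3}\leq\ART(k)\leq\frac{k-3}{k-4}
\qquad\text{and}\qquad
\DART(\alpha)-\Big\lfloor\frac1{\alpha-1}\Big\rfloor\in\{4,5\}.\]
\end{cor}

We do not determine the exact value of $\ART(k)$, so the other half of Conjecture~\ref{conj} remains open. Our proof needs no computer. The bound on $k$ which it gives is effective but very large.

One step of our proof draws on Greinecker's work \cite{Greinecker} on the $2$-abelian complexity of the Thue--Morse word. He reads a factor in the frame of the morphism and takes preimages until it is short. He then describes its class by a coarse coding, using that certain blocks alternate, so that a count and a phase determine the class. We use the first idea for an auxiliary word in which long abelian equivalent factors are far apart, and our coding loosely resembles the second.

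In Section~\ref{frames} we use \emph{reading frames} to build a word over $O(\sqrt k)$ letters which has the desired property for all factors of length at least $45$.

In Section~\ref{coding} we define our word $w$. It consists of rows of length $k-4$, and a \emph{coding} tells us how to fill a row from four cyclic words and one slowly changing word. The slow word is controlled by the word of Section~\ref{frames}.

In Section~\ref{over} we translate abelian equivalence into conditions on the \emph{overhang} of a factor, the part by which it differs from a whole number of rows. With these conditions we prove Theorem~\ref{main} in Section~\ref{proof}, in three steps for short, medium and long repetitions. Section~\ref{prop} contains the proof of Corollary~\ref{asymp} and a lemma about the remaining gap.

Let us fix some notation. The letters of an infinite word $z$ are $z[0],z[1],\dots$. The vector $P_z(t)$ counts the occurrences of each letter in the prefix of length $t$, and $e_c$ is the unit vector of the letter $c$. A \emph{window} is an interval $[t,t')$ of positions. For a function $f$ and a quadruple $t=(t_1,t_2,t_3,t_4)$ of nonnegative integers we write
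\[\Delta f(t):=\sum_{i=1}^4\sigma_if(t_i),\qquad(\sigma_1,\sigma_2,\sigma_3,\sigma_4):=(1,-1,-1,1).\]

\begin{de}
A quadruple $t$ is a \emph{parallelogram} in $z$ if $\Delta P_z(t)=0$. Its \emph{first side} consists of the windows $[t_1,t_2)$, $[t_3,t_4)$ and its \emph{second side} of the windows $[t_1,t_3)$, $[t_2,t_4)$.
\end{de}

The \emph{lengths} of the sides are $t_2-t_1=t_4-t_3$ and $t_3-t_1=t_4-t_2$. If they are nonnegative, the two windows of each side carry abelian equivalent factors. Exchanging $t_2$ and $t_3$ exchanges the sides. We always denote the two lengths by $L\leq D$, and the first side has length $L$ unless we say otherwise. The occurrences of abelian powers are exactly the parallelograms with $L\geq1$, and the exponent is $1+L/D$.

\section{Reading frames}\label{frames}

The corners of a parallelogram need not lie on the borders of a reading frame. The next lemma allows us to round them. Rounding arguments of this kind go back to Dekking \cite{Dekking} and Carpi \cite{Carpi93}.

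\begin{lem}\label{round}
Let $z$ be an infinite word, let $n$ be a quadruple, and let $R\geq1$ and $0\leq r_i\leq R$. Suppose that every coordinate of
\[R\,\Delta P_z(n)+\sum_{i=1}^4\sigma_ir_ie_{z[n_i]}\]
has absolute value less than $R$. Then $n+\delta$ is a parallelogram in $z$ for some $\delta\in\{0,1\}^4$.
\end{lem}

\begin{proof}
Fix a letter $c$. Among the indices $i$ with $z[n_i]=c$, let $p_+$ have $\sigma_i=1$ and let $p_-$ have $\sigma_i=-1$. The assumption gives
\[-R(p_-+1)<-R\,\Delta P_z(n)_c<R(p_++1).\]
So $-\Delta P_z(n)_c$ lies in the integer interval $[-p_-,p_+]$. Hence we can choose $\delta_i\in\{0,1\}$ for these indices so that the sum of their $\sigma_i\delta_i$ is $-\Delta P_z(n)_c$. We do this for every $c$ and use $P_z(n_i+\delta_i)=P_z(n_i)+\delta_ie_{z[n_i]}$.
\end{proof}

The \emph{cyclic word} over $q$ letters is $(0\,1\cdots(q-1))^\omega$.

\begin{de}\label{defy}
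Let $b\geq1$. The word $\mu$ carries the cyclic word over $50b$ letters at its even positions and the cyclic word over $50(b+1)$ other letters at its odd positions. The word $y$ is defined by $y[0]:=\mu[0]$ and
\[y[3n]=y[3n+1]=y[n],\qquad y[3n+2]=\mu[n].\]
\end{de}

\begin{ex}
With the shorter cycles $01$ and $234$ we would get $\mu=021304\cdots$ and $y=000\;002\;001\;003\;000\;224\cdots$.
\end{ex}

If we read $y$ in this frame of length $3$ we obtain
\begin{equation}\label{rec}
P_y(3n+r)=2P_y(n)+re_{y[n]}+P_\mu(n),\qquad r\in\{0,1,2\}.
\end{equation}

\begin{lem}\label{pre}
Let $t$ be a parallelogram in $y$ and let $n_i:=\lfloor t_i/3\rfloor$. Then
\begin{enumerate}
\item there is a parallelogram $t'$ in $y$ with $|t'_i-t_i/3|\leq1$ for all $i$, and
\item $\|\Delta P_\mu(n)\|_1\leq4$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t_i=3n_i+r_i$. Since $\sum\sigma_it_i=0$ we have $|\sum\sigma_in_i|\leq1$. A letter $c$ occupies one residue class $j$ modulo some $Q$ in $\mu$, where $0\leq j<Q$. Therefore $P_\mu(n_i)_c=(n_i-j)/Q+\theta_i$ with $0\leq\theta_i\leq1-1/Q$, and
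\[|\Delta P_\mu(n)_c|\leq\frac1Q+2\Big(1-\frac1Q\Big)<2.\]
By Equation~(\ref{rec}) we have
\[2\,\Delta P_y(n)+\sum_{i=1}^4\sigma_ir_ie_{y[n_i]}=-\Delta P_\mu(n),\]
so Lemma~\ref{round} gives the first claim. If $c$ is none of the four letters $y[n_i]$, the same equation shows that $\Delta P_\mu(n)_c$ is even and hence zero. This gives the second claim.
\end{proof}

Now we take preimages until the parallelogram is small enough to read off its position from $\mu$.

\begin{theorem}\label{long}
Every parallelogram in $y$ with $L\geq45$ satisfies $D>2b^2L$.
\end{theorem}

\begin{proof}
Choose $\ell\geq0$ with $45\leq L/3^\ell<135$ and apply the first part of Lemma~\ref{pre} $\ell$ times. Every step divides the side lengths by $3$, with an error of at most $2$. We arrive at a parallelogram $t$ with side lengths $L'\leq D'$, where
\[|L'-L/3^\ell|<3\qquad\text{and}\qquad|D'-D/3^\ell|<3.\]
Put $n_i:=\lfloor t_i/3\rfloor$ and $d:=n_3-n_1$. The windows $[n_1,n_2)$ and $[n_3,n_4)$ are disjoint, and their lengths lie between $14$ and $46$.

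In $\mu$ the first window contains at least $7$ letters from each of the two cycles. By the second part of Lemma~\ref{pre}, the two windows share a letter from each cycle. So the interval $[d-45,d+45]$ contains a positive multiple of $100b$ and a positive multiple of $100(b+1)$. It contains at most one multiple of $100$, so these two numbers are equal. Thus $d\geq100b(b+1)-45$, and
\[D/3^\ell>D'-3\geq3d-5>300b^2>2b^2L/3^\ell.\qedhere\]
\end{proof}

\section{The coding of a row}\label{coding}

From now on $k$ is large and $T:=k-4$. Asymptotic notation refers to $T\to\infty$, and all implied constants are absolute.

Let $y$ be the word of Definition~\ref{defy} with $b:=\lceil\sqrt T\rceil$. We add a slow clock to it by setting
\[z[n]:=\big(y[n],\ \lfloor n/H\rfloor\bmod10^7\big),\qquad H:=\lfloor T/10^4\rfloor.\]
This is a word over an alphabet of $s+1:=10^7(100b+50)$ letters. We say that the letter $z[\lfloor r/32\rfloor]$ \emph{rests in row} $r$.

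\begin{lem}\label{clock}
No letter rests in two rows $r,r'$ with $T/300\leq r'-r\leq3200T$.
\end{lem}

\begin{proof}
The numbers $n=\lfloor r/32\rfloor$ and $n'=\lfloor r'/32\rfloor$ satisfy $H\leq n'-n\leq100T+1$. Hence $1\leq\lfloor n'/H\rfloor-\lfloor n/H\rfloor<10^7$.
\end{proof}

Let $m$ be the largest even integer with $T-17m\geq T^{2/3}$, and write $T-17m=4h+d$ with $0\leq d\leq3$. Then
\[m\sim T/17,\qquad h\sim T^{2/3}/4,\qquad s=O(T^{1/2}).\]

\begin{de}
The \emph{coding} is the word $S:=U^mZ$ over the five \emph{types} $\tF,\tA,\tB,\tC,\tX$, where
\begin{align*}
U&:=\mathbf{FBB\,FAA\,FC\,FAA\,FBB\,FAA},\\
Z&:=(\mathbf{FBFA})^{\lfloor h/2\rfloor}(\mathbf{FBXA})^{s}(\mathbf{FBFA})^{\lceil h/2\rceil-s-d}(\mathbf{FBFAA})^{d}.
\end{align*}
\end{de}

We have $|S|=17m+4h+d=T$. An integer $t$ lies in the \emph{row} $\lfloor t/T\rfloor$ and in the \emph{slot} $t\bmod T$, and it has the type $S[t\bmod T]$. We write $m_I:=|S|_I$ for the number of slots of type $I$, so
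\begin{equation}\label{counts}
m_\tA=6m+h+d,\qquad m_\tB=4m+h,\qquad m_\tC=m,\qquad m_\tX=s.
\end{equation}
The part $Z$ of a row is called the \emph{zone}. It contains no $\tC$. All $\tX$ lie in a stretch of $4s=o(h)$ slots, at distance at least $h$ from both ends of the zone.

\begin{de}\label{defw}
The word $w$ uses a separate alphabet for each type.
\begin{itemize}
\item The positions of type $\tF$ carry the cyclic word over $q_\tF:=m_\tF$ letters.
\item For $I\in\{\tA,\tB,\tC\}$ the positions of type $I$ carry the cyclic word over $q_I:=m_I+1$ letters.
\item In each row the positions of type $\tX$ carry the $s$ letters of the alphabet of $z$ which do not rest in this row. Their order in row $0$ is arbitrary. Whenever the resting letter changes, the old resting letter takes the slot of the new one. All other letters keep their slots.
\end{itemize}
\end{de}

Four types have one letter more than they have slots, so $w$ is a word over $T+4=k$ letters. Filling the positions of a coding with periodic words is a familiar device from Hubert's description of balanced words \cite{Hubert}.

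\begin{ex}
The toy coding $\mathbf{FBXAFBFA}$ would give the rows
\[\begin{matrix}
f_0&b_0&x&a_0&f_1&b_1&f_2&a_1\\
f_0&b_2&x&a_2&f_1&b_0&f_2&a_0\\
f_0&b_1&x&a_1&f_1&b_2&f_2&a_2
\end{matrix}\]
The letters $f_i$ stand still, while the $a_i$ and $b_i$ move to the next slot of their type.
\end{ex}

\begin{lem}\label{dist}
Two occurrences of a letter in $w$ have distance at least $T$. Two occurrences of a letter of type $\tX$ at distance at most $32T$ lie in the same slot.
\end{lem}

\begin{proof}
Any $T$ consecutive positions contain exactly $m_I$ positions of type $I$, and $m_I\leq q_I$ for $I\neq\tX$. A letter of type $\tX$ occurs at most once in a row, and it changes its slot only after it has rested for at least $32$ rows.
\end{proof}

We call $\tA,\tB,\tC$ the \emph{moving types}. The word $S^\omega$ consists of \emph{runs} of one moving type, of length $1$ or $2$, which are separated by single letters $\tF$ or $\tX$. Neighboring runs have different types. The coding was chosen for the following properties.

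\begin{lem}\label{code}
Let $v$ be a nonempty factor of $S^\omega$ and let $g\geq1$.
\begin{enumerate}
\item If $v$ contains no $\tF$, then $v$ lies in a run or is one of $\tX$, $\mathbf{BX}$, $\mathbf{XA}$, $\mathbf{BXA}$. If $v$ contains no $\tA$ or no $\tB$, then $|v|\leq9$.
\item The three moving types do not all occur exactly $g$ times in $v$.
\item If $v$ begins with a moving type $I$ and $vI$ is a factor of $S^\omega$, then the other two moving types do not both occur exactly $g$ times in $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim can be read off from $U$ and $Z$.

Between two consecutive $\tC$ there are at least four $\tB$, and there are more $\tA$ than $\tB$. This proves the third claim for $I=\tC$. In all remaining cases we may assume $|v|_\tC=g$. If $g\geq2$, then $|v|_\tA$ and $|v|_\tB$ are at least $4(g-1)>g$.

Let $g=1$. Every $\tC$ is the center of a factor $\mathbf{BBFAAFCFAAFBB}$. So if $v$ contains a $\tB$, then $|v|_\tA\geq2$. This proves the second claim, and the third claim for $I=\tB$. For $I=\tA$ the factor $v$ contains only complete runs of $\tB$. If it contains one, then it contains a run $\mathbf{BB}$ next to the $\tC$. Hence $|v|_\tB\neq1$.
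\end{proof}

Note that the factors without $\tF$ are determined by their numbers of letters of each type.

\section{On overhangs}\label{over}

\begin{de}
Let $[t,t+E)$ be a window and write $E=aT+\varepsilon$ with $-T/2<\varepsilon\leq T/2$. We say that the window has $a$ \emph{rounds}. Its \emph{overhang} is $[t,t+\varepsilon)$ if $\varepsilon\geq0$ and $[t+\varepsilon,t)$ otherwise. The overhang is \emph{positive} if $\varepsilon>0$. By $o_I$ we denote the number of positions of type $I$ in the overhang, taken with the sign of $\varepsilon$.
\end{de}

The window contains $am_I+o_I$ positions of type $I$. So the two windows of a side of a parallelogram in $w$ have the same values $a$, $\varepsilon$ and $o_I$, and we attach these values to the side. For $I\neq\tX$ we call a side \emph{$I$-full} if $q_I$ divides $am_I+o_I$.

\begin{ex}
A window of length $T+1$ which starts at a position of type $\tA$ has one round and the overhang $\tA$. It contains every letter of the types $\tF$ and $\tA$ exactly once, and it misses one letter of each of the types $\tB$ and $\tC$.
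\end{ex}

\begin{lem}\label{full}
Take a parallelogram in $w$ with $L\geq1$.
\begin{enumerate}
\item For every $I\in\{\tF,\tA,\tB,\tC\}$ at least one side is $I$-full.
\item A side is $\tF$-full if and only if $o_\tF=0$.
\item Let $I$ be a moving type. A side with $a$ rounds is $I$-full if and only if $o_I\equiv a\pmod{q_I}$. For $a\leq T/100$ this is equivalent to $o_I=a$.
\end{enumerate}
\end{lem}

\begin{proof}
Erase all letters which are not of type $I$. The first side becomes a pair of abelian equivalent factors of the cyclic word over $q_I$ letters. Suppose their length is not divisible by $q_I$. Then the most frequent letters of such a factor form a proper interval of the cycle, and this interval begins with the first letter of the factor. So both factors begin with the same letter, which means that the second side is $I$-full.

The second claim follows from $q_\tF=m_\tF>|o_\tF|$. For a moving type we have $am_I+o_I\equiv o_I-a\pmod{q_I}$. An overhang has at most $T/2$ positions and the zone has $o(T)$ positions, so $|o_I|\leq(\frac12+o(1))q_I$. Furthermore $T/100\leq q_I/5$. Therefore $a\leq T/100$ implies $|o_I-a|<q_I$.
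\end{proof}

For sides with many rounds we use that the three moving cycles need a long time to return together.

\begin{lem}\label{indep}
Suppose a side has $g$ rounds, where $T/300\leq g\leq3200T$, and an overhang of at most $h/3$ positions. Then it is full for at most one moving type.
\end{lem}

\begin{proof}
Suppose it is full for two moving types $I\neq I'$. Then $g-o_I=jq_I$ and $g-o_{I'}=j'q_{I'}$ with positive integers $j,j'=O(1)$, and
\[|jq_I-j'q_{I'}|\leq2h/3.\]
By Equation~(\ref{counts}) we have $jq_I-j'q_{I'}=um+vh+O(1)$ with integers $u,v=O(1)$. The vectors $(6,1)$, $(4,1)$ and $(1,0)$ are pairwise linearly independent, so $(u,v)\neq(0,0)$. Since $h=o(m)$ we get $|jq_I-j'q_{I'}|\geq h-O(1)$, a contradiction.
\end{proof}

\section{The word $w$ has no exponent above $\frac{k-3}{k-4}$}\label{proof}

Since $1+1/T=\frac{k-3}{k-4}$, Theorem~\ref{main} is a consequence of the following statement.

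\begin{starthm}
If $k$ is large, every parallelogram in $w$ with $L\geq1$ satisfies $D\geq TL$.
\end{starthm}

\begin{proof}
Suppose that $t$ is a parallelogram with $1\leq L\leq D<TL$. Lemma~\ref{dist} gives $L\geq2$. We exclude all possible sizes in three steps, and we use Lemma~\ref{full} throughout. The first side has $a$ rounds and the values $\varepsilon,o_I$. The second side has $g$ rounds and the values $o'_I$.

\medskip\noindent\textbf{First step: $D\leq T^2/200$.}
Here $a,g\leq T/100$. One side is $\tF$-full. In this step only, we number the corners so that it is the first side, whether it is the shorter one or not. Its two overhangs contain no $\tF$, so by Lemma~\ref{code}.1 they have the same coding. There are three cases.

\smallskip\emph{Case I: $a=0$.}
The windows of the first side are their own overhangs. Their coding is one of $\mathbf{AA}$, $\mathbf{BB}$, $\mathbf{BX}$, $\mathbf{XA}$, $\mathbf{BXA}$. Let $I$ be the first moving type in it. The first side is not $I$-full, so $o'_I=g$. The window $[t_1,t_3)$ has length at least $2$ and therefore contains a position of type $I$. This excludes $g=0$. So the overhang of the second side is positive, and
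\[L=t_2-t_1\leq3,\qquad gT<D=t_3-t_1<LT.\]

If the coding contains $\tX$, a letter of type $\tX$ recurs at distance $D<3T$. By Lemma~\ref{dist} we have $T\mid D$, but the overhang is positive.

If the coding is $II$, then $L=2$ and $g=1$. The overhang of $[t_1,t_3)$ starts at the beginning of a run $II$ and contains only one $I$. So it has length $1$, and $t_3$ is the second position of a run. But $t_3$ has to be the first position of a run $II$.

\smallskip\emph{Case II: $a\geq1$ and $o_\tX=0$.}
The overhangs of the first side are empty or lie in a run, so this side is full for at most one moving type.

Suppose it is full for none. Then $o'_\tA=o'_\tB=o'_\tC=g$. For $g\geq1$ this contradicts Lemma~\ref{code}.2. For $g=0$ the window $[t_1,t_3)$ contains no moving type, although its length is at least $2$.

Suppose it is full for $I$. Then $o_I=a\geq1$, so both overhangs are positive and $t_1,t_3$ have type $I$. The other two moving types occur exactly $g$ times in the overhang of $[t_1,t_3)$. For $g\geq1$ this contradicts Lemma~\ref{code}.3. For $g=0$ it forces $t_1$ and $t_3$ into the same run, although $t_3-t_1\geq2$.

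\smallskip\emph{Case III: $a\geq1$ and $o_\tX\neq0$.}
We have $o_\tC=0\neq a$, hence $o'_\tC=g$. Both $t_1$ and $t_3$ are within distance $3$ of a position of type $\tX$, so the overhang of $[t_1,t_3)$ lies in the zone. This gives $g=0$.

Thus the window $[t_1,t_3)$ itself lies in the zone, and it contains a type $I\in\{\tA,\tB\}$. The second side is not $I$-full, so $o_I=a$. It follows that $a=1$ and $\varepsilon\in\{2,3\}$. The windows $[t_1,t_1+\varepsilon)$ and $[t_3,t_3+\varepsilon)$ have the same coding, which contains $\tX$. Hence $t_3\geq t_1+4$.

Let $\xi$ be the position of type $\tX$ in $[t_1,t_1+\varepsilon)$. It lies in $[t_1,t_3)$, so the letter $w[\xi]$ occurs in $[t_2,t_4)$. Since $t_2=t_1+T+\varepsilon$, all positions of this window lie strictly between $\xi+T$ and $\xi+2T$. This contradicts Lemma~\ref{dist}.

\medskip\noindent\textbf{Second step: $D>T^2/200$ and $L\leq1600T$.}
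Now the first side has length $L$ again. From $D<TL$ we get
\[L>T/200,\qquad a\leq1600,\qquad T/200-1\leq g\leq1600T+1.\]

We claim that $\varepsilon=O(1)$. If the first side is $\tF$-full, then $|\varepsilon|\leq3$. Otherwise the second side is $\tF$-full and its overhang has at most $3$ positions. By Lemma~\ref{indep} it is not both $\tA$-full and $\tB$-full. So $o_\tA=a$ or $o_\tB=a$, and Lemma~\ref{code}.1 gives $|\varepsilon|<10(a+1)$. This proves the claim. Since $L>T/200$, it also shows $a\geq1$.

It is enough to prove the following statement.
\begin{quote}
$(*)$ We have $o_\tX\geq0$, and some letter $c$ of type $\tX$ occurs fewer than $a$ times in a window of the first side.
\end{quote}
Indeed, $c$ then occurs fewer than $a$ times in both windows. Since $o_\tX\geq0$, each window visits every slot of type $\tX$ at least $a$ times. A letter keeps its slot as long as it does not rest. So $c$ rests in a row $r$ which meets $[t_1,t_2)$ and in a row $r'$ which meets $[t_3,t_4)$. We have $r'-r=g+O(1)$, and this contradicts Lemma~\ref{clock}.

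If $o_\tX=0$, a window contains $as$ positions of type $\tX$. There are $s+1$ letters of this type, so $(*)$ holds.

Let $o_\tX\neq0$. Then all four corners are within distance $O(1)$ of a position of type $\tX$. So the overhangs of both sides lie in the zone and have length $O(s)=o(h)$. In particular $o_\tC=o'_\tC=0$. The first side is not $\tC$-full, hence the second one is, and
\begin{equation}\label{div}
m+1\mid g.
\end{equation}
By Lemma~\ref{indep} the second side is not $\tA$-full. Therefore $o_\tA=a$, the overhangs of the first side are positive, and $o_\tX>0$.

Let $r:=\lfloor t_1/T\rfloor$. The window $[t_1,t_2)$ meets exactly the rows $r,\dots,r+a$, and $[t_3,t_4)$ meets exactly the rows $r+g,\dots,r+g+a$. If a letter rests in two rows of one of these lists, it occurs at most $a-1$ times in that window and $(*)$ holds.

Suppose there is no such letter. The resting letter can change only on entering a row whose number is divisible by $32$. So $a=1$, and $32$ divides both $r+1$ and $r+g+1$. Since $m+1$ is odd, Equation~(\ref{div}) gives $g\geq32(m+1)>1.8\,T$. But $g\leq D/T+1<L+1=T+O(1)$. This contradiction proves $(*)$.

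\medskip\noindent\textbf{Third step: $L>1600T$.}
Write $\lfloor t_i/T\rfloor=32n_i+r_i$ with $0\leq r_i<32$. A letter $c$ of type $\tX$ occurs exactly once in every row in which it does not rest. Therefore
\[P_w(t_i)_c=\lfloor t_i/T\rfloor-\big(32P_z(n_i)+r_ie_{z[n_i]}\big)_c+\theta_i\qquad\text{with }\theta_i\in\{0,1\}.\]
We have $|\sum\sigma_i\lfloor t_i/T\rfloor|\leq1$ and $|\sum\sigma_i\theta_i|\leq2$. Since $\Delta P_w(t)=0$, every coordinate of
\[32\,\Delta P_z(n)+\sum_{i=1}^4\sigma_ir_ie_{z[n_i]}\]
has absolute value at most $3$. Lemma~\ref{round} gives a parallelogram in $z$ whose corners differ from the numbers $t_i/(32T)$ by at most $1$. If we forget the clock, it becomes a parallelogram in $y$.

Put $\lambda:=L/(32T)>50$. The new side lengths $L'\leq D'$ satisfy
\[L'\geq\lambda-2>45\qquad\text{and}\qquad D'\leq T\lambda+2\leq2T(\lambda-2)\leq2b^2L'.\]
This contradicts Theorem~\ref{long}.
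\end{proof}

\section{Properties of the thresholds}\label{prop}

The lower bound in Corollary~\ref{asymp} is due to Samsonov and Shur \cite{SS}. We include a short proof of the form we need.

\begin{lem}[Samsonov and Shur]\label{lower}
For $k\geq7$ every infinite word $x$ over $k$ letters contains an abelian power of exponent at least $\frac{k-2}{k-3}$.
\end{lem}

\begin{proof}
Suppose all parallelograms in $x$ with $L\geq1$ satisfy $D>(k-3)L$. Then equal letters have distance at least $k-2$. So the window $[t,t+k-1)$ repeats a letter only if $x[t]=x[t+k-2]$. This cannot hold for both $t$ and $t+1$, since we would get $L=2$ and $D=k-2$.

Hence for each $i\in\{0,\dots,k\}$ a window of $k-1$ distinct letters starts at $3i$ or $3i+1$. Two of these $k+1$ windows miss the same letter. They form a parallelogram with one side of length $k-1$ and one side of length between $2$ and $3k+1$. It has $D\leq(k-3)L$, a contradiction.
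\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymp}]
The bounds on $\ART(k)$ are Lemma~\ref{lower} and Theorem~\ref{main}. Put $n:=\lfloor1/(\alpha-1)\rfloor$. Over $n+3$ or fewer letters, every infinite word contains an exponent of at least $1+1/n\geq\alpha$. Over $n+5$ letters, Theorem~\ref{main} gives a word whose exponents are at most $1+1/(n+1)<\alpha$.
\end{proof}

Our last lemma shows that a word which beats Theorem~\ref{main} has to satisfy a tight packing condition.

\begin{lem}\label{gap}
Let $k\geq7$ and let $x$ be an infinite word over $k$ letters whose abelian powers all have exponent less than $\frac{k-3}{k-4}$. Take any $(k-2)(k-4)$ consecutive windows of length $k-2$. Then at least $\lfloor(k-2)(k-4)/3\rfloor$ different pairs occur as the set of letters missing from one of them.
\end{lem}

\begin{proof}
All parallelograms with $L\geq1$ satisfy $D>(k-4)L$, so equal letters have distance at least $k-3$. Call $t$ \emph{late} if $x[t]$ recurs neither at distance $k-3$ nor at distance $k-2$.

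Suppose that neither $t$ nor $t+1$ is late. Their distances differ, since otherwise a factor of length $2$ recurs too early. They are not $k-2$ and $k-3$ in this order, since $x[t]\neq x[t+1]$. So they are $k-3$ and $k-2$. It follows that one of any three consecutive positions is late.

If $t$ is late, the window $[t,t+k-2)$ has distinct letters and misses exactly two. Suppose two late positions $t<t'$ give the same pair. Then $t'\neq t+1$ because $x[t]\neq x[t+k-2]$. We get a parallelogram with side lengths $k-2$ and $t'-t\geq2$, which forces $t'-t>(k-4)(k-2)$.
\end{proof}

So such a word needs about two thirds of all pairs of letters. A letter which recurs with period $k-3$ belongs to none of these pairs. In our coding about $6/17$ of the letters stand still, so it cannot simply be adapted to rows of length $k-3$. Whether the exponent $\frac{k-3}{k-4}$ can be beaten in another way remains open.

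\end{document}
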